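\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bS}{\mathbf S}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{On MUON optimization with symmetric noise:\\
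Exact orthogonalization converges and every\\
Newton-Schulz approximation can diverge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The MUON optimizer moves a weight matrix along an approximation of the polar factor of its momentum, computed by finitely many Newton-Schulz (NS) steps. Do, Dereich, and Jentzen showed that skewed gradient noise can keep it from reaching the minimizer when the momentum parameter and the mini-batch size $M$ are fixed. We determine what happens for symmetric noise, for all odd scale-invariant descent rules at once. If the rule is the steepest descent direction of a norm, as the exact polar factor is, then the gradients tend to zero almost surely on smooth non-convex problems, for every $M$. Up to null sets these are the only rules with this property. Every other rule drives the objective to infinity almost surely on some smooth convex problem with additive Gaussian noise. On matrices with at least three rows and columns this happens for every NS approximation, whatever its coefficients and its number of steps. For the two sets of coefficients used in practice, convergence already fails in least squares regression with Gaussian inputs and Gaussian label noise. There exact orthogonalization converges to the minimizer, while the NS iterates stay away from it by at least a multiple of the mini-batch noise level.
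\end{abstract}

\tableofcontents

\section{Introduction}

Deep neural networks are usually trained by variants of stochastic gradient descent (SGD) that pass an average of past gradients through a nonlinear map. In the MUON optimizer \cite{Jordan}, which is now used for large language models, this map is meant to be the polar factor, the direction of steepest descent for the spectral norm \cite{BN}. Implementations replace it by a few Newton-Schulz (NS) steps, and they typically keep the momentum parameter fixed.

Do, Dereich, and Jentzen \cite{DDJ} asked whether the method converges in this form. For strongly convex stochastic optimization problems (SOPs) they bound the mean square error by a multiple of $M^{-1}+\gamma_n$, where $M$ is the mini-batch size and $\gamma_n$ the learning rate. They also disprove convergence to the minimizer for a scalar quadratic SOP whose data have a non-zero third central moment. Skewness, however, is a lower order effect, because mini-batch noise is nearly Gaussian. It remained open whether MUON converges for symmetric noise, and whether the NS approximation matters for the answer. We show that it decides the answer.

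\subsection{Update rules and Newton-Schulz (NS) maps}

Throughout, $\cA\neq\{0\}$ is a finite-dimensional Euclidean space. Matrices carry the Frobenius norm $\|\cdot\|$. We fix $\alpha,\beta\in[\frac12,1)$, $r\in(\frac12,1)$, $\gamma_1>0$, and the learning rates $\gamma_n=\gamma_1n^{-r}$.

\begin{definition}[SOPs and $\Phi$-processes]\label{def:process}
An SOP consists of i.i.d.\ data $X_{n,m}$, $n,m\in\N$, and a measurable loss $\bL(\theta,x)$, differentiable in $\theta\in\cA$, such that
\[
|\bL(0,x)|+\|\nabla_\theta\bL(0,x)\|\le K(x),\qquad
\|\nabla_\theta\bL(\theta,x)-\nabla_\theta\bL(\theta',x)\|\le K(x)\|\theta-\theta'\|
\]
for a measurable $K$ with $\E[K(X_{1,1})]<\infty$, and such that $\cL(\theta)=\E[\bL(\theta,X_{1,1})]$ is bounded below. Its noise is $\zeta(\theta)=\nabla_\theta\bL(\theta,X_{1,1})-\nabla\cL(\theta)$. For $M\in\N$ let $G_n(\theta)=\frac1M\sum_{m=1}^M\nabla_\theta\bL(\theta,X_{n,m})$. For a bounded measurable $\Phi\colon\cA\to\cA$, the $\Phi$-process with mini-batch size $M$ and initial value $\Theta_0\in\cA$ is given by $\bfm_0=0$ and
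\begin{equation}\label{eq:process}
\begin{gathered}
\bfm_n=\alpha\bfm_{n-1}+(1-\alpha)G_n(\Theta_{n-1}),\qquad
\bfv_n=\beta\bfm_{n-1}+(1-\beta)G_n(\Theta_{n-1}),\\
\Theta_n=\Theta_{n-1}-\gamma_n\Phi(\bfv_n).
\end{gathered}
\end{equation}
\end{definition}

The choice $\beta=\alpha$ gives $\bfv_n=\bfm_n$, as in \cite{DDJ}. The choice $\beta=\alpha^2$ gives Nesterov momentum. Both are admissible for the usual value $\alpha=0.95$.

\begin{definition}[Update rules]\label{def:rules}
A bounded measurable $\Phi\colon\cA\to\cA$ is
\begin{enumerate}
\item a scale-invariant rule if $\Phi(tA)=\sgn(t)\Phi(A)$ for all $t\in\R$, $A\in\cA$ and $\inf_{\|A\|=1}\ip{A,\Phi(A)}>0$,
\item a steepest descent rule if there is a norm $N$ on $\cA$ such that $\Phi(A)$ belongs to the subdifferential $\partial N(A)$ for all $A\in\cA$.
\end{enumerate}
\end{definition}

Condition (ii) says that $\Phi(A)$ maximizes $\ip{A,\cdot}$ over the unit ball of the dual norm of $N$. The Euclidean norm gives normalized SGD with momentum, and the $\ell_1$-norm gives sign descent with momentum. The nuclear norm, summed over the weight matrices, gives \emph{idealized MUON}, which uses exact polar factors.

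\begin{definition}[NS maps]\label{def:NS}
Let $b,\varepsilon>0$ and let $p(x)=\sum_jc_jx^{2j+1}$ be an odd polynomial of degree at least $3$ with $p'(0)>0$ and $p>0$ on $(0,1/b]$. For a matrix $A$ write $p(A)=\sum_jc_j(AA^\top)^jA$. The associated NS map is
\[
\NS(A)=p\bigl((b\|A\|+\varepsilon)^{-1}A\bigr).
\]
\end{definition}

Here $p$ is the composition of the polynomials of the individual steps. The definition therefore covers the classical NS iterations of any order and length, and all nonlinear polynomial iterations admitted in \cite[Theorem 1.2]{DDJ}. Two choices are used in practice \cite[Section 5]{DDJ}. Both have $p=p_5\circ\dots\circ p_1$ with odd quintics $p_i$ that are positive on $(0,\infty)$. The \emph{original NS map} \cite{Jordan} has $b=1$, and the coefficients of $x,x^3,x^5$ in each $p_i$ are $(3.4445,-4.7750,2.0315)$. The \emph{Polar Express map} \cite{PE} has $b=1.02$ and, to six decimals, the coefficients
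\begin{gather*}
(8.156555,-22.483293,15.878770),\quad(4.042930,-2.808917,0.500018),\\
(3.891668,-2.772484,0.506065),\quad(3.285753,-2.368129,0.464490),\\
(2.346541,-1.709783,0.423236).
\end{gather*}
Our estimates hold for both the rounded and the unrounded values. The implementations take $\varepsilon=10^{-7}$ and $\varepsilon=10^{-6}$, respectively.

\subsection{First main result: Only steepest descent rules converge for all symmetric noise}

\begin{theorem}[Dichotomy for update rules]\label{thm:dichotomy}
Let $\Phi\colon\cA\to\cA$ be bounded and measurable, and let $\Theta^M$ denote the $\Phi$-process with mini-batch size $M$ and an arbitrary initial value.
\begin{enumerate}
\item Let $\Phi$ be a steepest descent rule. Consider an SOP with $\sup_\theta\E\|\zeta(\theta)\|<\infty$ such that $\zeta(\theta)$ and $-\zeta(\theta)$ have the same law for each $\theta$. Then for every $M\in\N$
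\[
\P\bigl(\textstyle\lim_{n\to\infty}\nabla\cL(\Theta^M_n)=0\bigr)=1.
\]
If the laws of the $\zeta(\theta)$ also dominate a fixed positive multiple of Lebesgue measure on a fixed ball around $0$, then $\min_{k\le n}\E\|\nabla\cL(\Theta^M_k)\|=O(n^{-(1-r)/2})$.
\item Let $\Phi$ be a steepest descent rule. For every SOP with $\sup_\theta\E\|\zeta(\theta)\|^3<\infty$, symmetric or not,
\[
\liminf_{n\to\infty}\E\|\nabla\cL(\Theta^M_n)\|=o(M^{-1/2})\qquad\text{as }M\to\infty.
\]
\item Let $\Phi$ be a scale-invariant rule that does not agree Lebesgue-a.e.\ with a steepest descent rule, and let $\bar M\in\N$. Then there are a unit vector $H$, a number $\lambda>0$, and non-degenerate centered Gaussian data in $\cA$ such that the convex SOP
\begin{equation}\label{eq:logcosh}
\bL(\theta,x)=\lambda\ln\cosh\ip{H,\theta}+\ip{x,\theta}
\end{equation}
has the following property. For every initial value, almost surely,
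\begin{align*}
\lim_{n\to\infty}\cL(\Theta^M_n)&=\infty&&\text{if }M\le\bar M,\\
\liminf_{n\to\infty}\|\nabla\cL(\Theta^M_n)\|&\ge\lambda(\bar M/M)^{1/2}&&\text{if }M\ge\bar M.
\end{align*}
\end{enumerate}
\end{theorem}

Changing $\Phi$ on a null set does not affect the process when the noise has a density. In this sense each of (i) and (ii) characterizes steepest descent among the scale-invariant rules. The almost sure convergence in (i) needs no convexity, no density, and no second moment, and it holds for $M=1$.

\subsection{Second main result: Divergence of MUON for every NS map}

\begin{theorem}[Divergence of MUON]\label{thm:NS}
Let $\cA=\R^{d\times d'}$ with $\min\{d,d'\}\ge3$, let $\NS$ be any NS map, and let $\bar M\in\N$. Then there is an SOP of the form \eqref{eq:logcosh} with non-degenerate centered Gaussian data such that, for every $M\le\bar M$ and every initial value, the $\NS$-process satisfies
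\[
\P\bigl(\textstyle\lim_{n\to\infty}\cL(\Theta_n)=\infty\bigr)=1.
\]
\end{theorem}

This holds even if $\Theta_0$ is a minimizer. On the same SOP, Theorem~\ref{thm:dichotomy}(i) shows that idealized MUON satisfies $\cL(\Theta_n)\to0=\min\cL$ almost surely.

\subsection{An example: MUON for Gaussian linear regression}

The noise covariance in Theorem~\ref{thm:NS} is adapted to $p$ and may be very ill-conditioned. For the implemented polynomials, convergence also fails in ordinary least squares, with covariances that are isotropic apart from one spike.

\begin{theorem}[Linear regression]\label{thm:reg}
Let $\NS$ be the original NS map and $(u,v)=(0.008,0.006)$, or let $\NS$ be the Polar Express map and $(u,v)=(0.0144,0.0124)$. For $d\ge2$ let
\[
\Gamma=\diag\bigl(u,(d-1)^{-1/2}I_{d-1}\bigr),\qquad
\Lambda=\diag\bigl(v,(d-1)^{-1/2}I_{d-1}\bigr).
\]
For $\vartheta\in\R^{d\times d}$ and $\sigma>0$ consider the SOP on $\R^{d\times d}$ with
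\[
\bL(\theta,(x,y))=\tfrac12\|\theta x-y\|^2,\qquad x=\Lambda\omega,\qquad y=\vartheta x+\sigma\Gamma\omega',
\]
where $\omega,\omega'$ are independent standard Gaussian vectors. Then for every sufficiently large $d$ there are $M_0\in\N$ and $c>0$ such that, for all $M\ge M_0$, all $\sigma,\vartheta$, and all initial values,
\begin{enumerate}
\item idealized MUON converges almost surely to the minimizer $\vartheta$, and
\item if $\varepsilon\le c\,\sigma M^{-1/2}$, then the $\NS$-process satisfies
\[
\P\bigl(\textstyle\liminf_{n\to\infty}\|\Theta_n-\vartheta\|\ge c\,\sigma M^{-1/2}\bigr)=1.
\]
\end{enumerate}
\end{theorem}

The condition in (ii) says that the numerical safeguard $\varepsilon$ is small compared with the mini-batch noise. We do not quantify $d$, $M_0$, or $c$, and we do not treat weight decay. The theorems make no claim about how often the instability occurs in neural network training.

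\subsection{Literature review}

The closest work is \cite{DDJ}. Its \textbf{MUON vector field}, modelled on the Adam vector field of \cite{DJ}, is also our main object. The question about symmetric noise is the analogue of the one settled for Adam on a class of quadratic SOPs by the Adam symmetry theorem \cite{AdamSym}. In \cite{DDJ} convergence fails because the minimizer is not a zero of the vector field. In our examples the minimizer is a zero, but an unstable one.

\textbf{Convergence results for MUON with finitely many NS steps} have since been obtained for non-convex problems in \cite{LiTan,Peng,Wang}, for non-smooth problems in \cite{LiTs}, and with optimal local deterministic rates in \cite{Beretti}. These do not conflict with Theorem~\ref{thm:NS}. For instance, \cite[Theorem 1]{Wang} removes the noise by taking $1-\alpha$ of order $T^{-1/2}$ for the time horizon $T$. When $\alpha$ and $M$ are fixed, arguments of this kind leave an error of order $M^{-1/2}$. Theorem~\ref{thm:dichotomy}(ii)--(iii) identifies the rules for which this order is attained on a fixed problem.

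\textbf{Non-convergence results} are known for non-smooth objectives \cite{Parsh}, for online problems with asymmetric periodic gradients \cite{HM}, and for finite sums under shuffling \cite[Theorem 3.2]{HPJ}. The entrywise sign of the polar factor can be an ascent direction even without noise \cite{SK}. By contrast, all maps in our theorems satisfy $\ip{A,\Phi(A)}>0$ for $A\ne0$, and it is centered Gaussian noise that reverses the direction.

Convergence of \textbf{nonlinear SGD under symmetric noise} goes back to Polyak and Tsypkin \cite{PT}. See \cite{Arm,Jak} for coordinatewise and radial nonlinearities. Theorem~\ref{thm:dichotomy}(i) carries this principle over to arbitrary norms and to momentum. Xie \cite{Xie} computes the mean response of MUON by Gaussian integration by parts, shows that it is a positive multiple of the identity for the polar factor under isotropic noise, and studies the fluctuations of a stable linearized surrogate. We use the same response formula. The interpretation of MUON through norms is developed in \cite{BN,Pethick}, and subgradients of convex functions appear as update maps in \cite{LionK}. We know of no earlier result showing that this structure is necessary, and of no earlier example in which Gaussian noise makes the NS iterates diverge while idealized MUON converges.

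Section~\ref{sec:div} uses the Poisson equation method of stochastic approximation \cite{BMP} and a non-convergence lemma of the type introduced in \cite{BD,Pem}. We prove the versions that we need.

\subsection{Organization of this article}

Section~\ref{sec:conv} proves items (i) and (ii) of Theorem~\ref{thm:dichotomy}. Section~\ref{sec:char} shows that every other scale-invariant rule has a negative response under some Gaussian noise. Section~\ref{sec:div} turns a negative response into divergence, which gives Theorem~\ref{thm:dichotomy}(iii) and Theorem~\ref{thm:NS}. Section~\ref{sec:reg} proves Theorem~\ref{thm:reg}.

\section{Convergence of idealized MUON and other steepest descent rules}\label{sec:conv}

A steepest descent rule is discontinuous, so we do not average it directly. In Proposition~\ref{prop:descent} we first bound its descent from below by a Lipschitz function and then average that function. Lemmas~\ref{lem:sym} and~\ref{lem:ball} show that the average is positive away from critical points when the noise is symmetric.

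\subsection{Stationary momentum and an averaged descent inequality}

In the rest of the article $C$ is a finite constant that does not depend on $n$ and may change from line to line. Let $\cF_n$ be generated by the $X_{k,m}$ with $k\le n$, let $\ell_n=\ln(n+1)$, and let $J_n$ be the least natural number with $\alpha^{J_n}\le n^{-2}$. Then $J_n\le C\ell_n$ and $n\alpha^{J_n}\le C\gamma_n$. With $K_n=\frac1M\sum_{m=1}^MK(X_{n,m})$, every $\Phi$-process satisfies
\begin{equation}\label{eq:apriori}
\|\Theta_n-\Theta_{n-1}\|\le C\gamma_n,\qquad\|\Theta_n\|\le Cn,\qquad\|G_n(\theta)\|\le K_n(1+\|\theta\|)
\end{equation}
for $n\in\N$, and $G_n$ is $K_n$-Lipschitz. Let $w_0=1-\beta$ and $w_k=\beta(1-\alpha)\alpha^{k-1}$ for $k\ge1$. These weights sum to $1$, and $\bfv_n=\sum_{k=0}^{n-1}w_kG_{n-k}(\Theta_{n-k-1})$. We define the stationary momentum, its noise, and the vector field by
\begin{equation}\label{eq:stat}
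V^\theta=\sum_{k=0}^\infty w_kG_{k+1}(\theta),\qquad Z^\theta=V^\theta-\nabla\cL(\theta),\qquad F(\theta)=\E[\Phi(V^\theta)].
\end{equation}

\begin{prop}[Averaged descent]\label{prop:descent}
Consider an SOP and a steepest descent rule $\Phi$ with norm $N$, and let $h(\theta)=\E[N(V^\theta)-N(Z^\theta)]$. Then
\begin{equation}\label{eq:sumh}
\sup_{n\in\N}\sum_{k=1}^n\gamma_k\E[h(\Theta_{k-1})]<\infty.
\end{equation}
If $h\ge0$ and $\inf\{h(\theta)\colon\|\nabla\cL(\theta)\|\ge\delta\}>0$ for all $\delta>0$, then $\nabla\cL(\Theta_n)\to0$ almost surely.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Let $\psi(\theta,a)=N(a)-N(a-\nabla\cL(\theta))$. The functions $\nabla\cL$, $\psi$, and $h(\theta)=\E[\psi(\theta,V^\theta)]$ are Lipschitz. The subgradient inequality gives $\ip{\nabla\cL(\theta),\Phi(a)}\ge\psi(\theta,a)$, and so
\begin{equation}\label{eq:onestep}
\cL(\Theta_n)\le\cL(\Theta_{n-1})-\gamma_n\psi(\Theta_{n-1},\bfv_n)+C\gamma_n^2.
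\end{equation}
For $n\ge2J_n$ put $J=J_n$, $\theta'=\Theta_{n-J}$, and $v'=\sum_{k<J}w_kG_{n-k}(\theta')$. By \eqref{eq:apriori},
\[
\E\|\Theta_{n-1}-\theta'\|+\E\|\bfv_n-v'\|\le CJ\gamma_n+Cn\alpha^J\le C\gamma_n\ell_n.
\]
The functions $G_{n-k}$, $k<J$, are independent of $\theta'$, and the terms with $k\ge J$ in \eqref{eq:stat} have total expected norm at most $C\alpha^J(1+\|\theta\|)$. Hence $|\E[\psi(\theta',v')]-\E[h(\theta')]|\le Cn\alpha^J$. Together these estimates give
\[
|\E[\psi(\Theta_{n-1},\bfv_n)]-\E[h(\Theta_{n-1})]|\le C\gamma_n\ell_n.
\]
Take expectations in \eqref{eq:onestep} and sum. Since $\cL$ is bounded below and $\sum_n\gamma_n^2\ell_n<\infty$, this proves \eqref{eq:sumh}.

For the second claim let $g_n=\|\nabla\cL(\Theta_{n-1})\|$ and $\delta>0$. By \eqref{eq:sumh} the series $\sum_n\gamma_n\one_{\{g_n\ge\delta\}}$ converges almost surely. As $|g_{n+1}-g_n|\le C\gamma_n$ and $\sum_n\gamma_n=\infty$, its tail from any index $n$ with $g_n\ge2\delta$ is at least $\delta/C$. There are therefore only finitely many such indices.
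\end{proof}

\subsection{Lower bounds for symmetric noise}

\begin{lemma}\label{lem:sym}
Let $N$ be a norm on $\cA$, let $Z$ be symmetric and integrable, and let $h_Z(g)=\E[N(g+Z)-N(Z)]$.
\begin{enumerate}
\item For all $g\in\cA$, $\delta>0$ we have $h_Z(g)\ge\max\{N(g)-\delta,0\}\,\P(N(Z)\le\delta)$.
\item If the law of $Z$ dominates $c_0>0$ times Lebesgue measure on the ball of radius $3s>0$ around $0$, then $h_Z(g)\ge c\min\{\|g\|,\|g\|^2\}$, where $c>0$ depends only on $N$, $c_0$, and $s$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
By symmetry, $2h_Z(g)=\E[N(Z+g)+N(Z-g)-2N(Z)]$. The triangle inequality gives $N(Z+g)+N(Z-g)\ge2\max\{N(Z),N(g)\}$. This shows that the integrand is non-negative and proves (i).

For (ii) let $g=te$ with $\|e\|=1$ and $0<t\le s$. Let $y\perp e$ satisfy $\|y\|\le s$ and $N(y)\le sN(e)/2$. The convex function $\varphi(a)=N(y+ae)$, with right derivative $\varphi'$, satisfies
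\[
\varphi'(s)-\varphi'(-s)\ge s^{-1}\bigl(\varphi(s)+\varphi(-s)-2\varphi(0)\bigr)\ge N(e).
\]
Consequently
\[
\int_{-2s}^{2s}\bigl[\varphi(a+t)+\varphi(a-t)-2\varphi(a)\bigr]da
=\int_{-t}^t(t-|a|)\bigl[\varphi'(a+2s)-\varphi'(a-2s)\bigr]da\ge t^2N(e).
\]
Integration over $y$ gives $h_Z(g)\ge ct^2$. Since $h_Z$ is convex with $h_Z(0)=0$, we also have $h_Z(te)\ge(t/s)h_Z(se)$ for $t\ge s$.
\end{proof}

The next lemma shows that momentum places mass near $0$ even if the noise itself has none there.

\begin{lemma}\label{lem:ball}
If every $\zeta(\theta)$ is symmetric and $\sup_\theta\E\|\zeta(\theta)\|<\infty$, then $\inf_\theta\P(\|Z^\theta\|\le2\delta)>0$ for all $\delta>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
Write $Z^\theta=\sum_kw_k\zeta_k$, where the $\zeta_k$ are i.i.d.\ and symmetric with $\E\|\zeta_k\|\le s$ for some $s>0$ independent of $\theta$. Let $\tau_J=\sum_{k\ge J}w_k$. Since $\alpha,\beta\ge\frac12$, we have $w_J\le\tau_{J+1}$. Choose signs $e_k\in\{-1,1\}$ successively, each opposite to the sign of the preceding partial sum $\sum_{i<k}e_iw_i$. Induction gives $|\sum_{k<J}e_kw_k|\le\tau_J$ for all $J$. Fix $J$ with $4s\tau_J\le\delta$.

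Cover the ball of radius $2s$ by $L$ balls of radius $\delta$ with centers in it. By Markov's inequality one of them, with center $z$, contains $\zeta_0$ with probability at least $1/(2L)$. By symmetry, independence, and Markov's inequality again, the event
\[
\max_{k<J}\|\zeta_k-e_kz\|\le\delta,\qquad\Bigl\|\sum_{k\ge J}w_k\zeta_k\Bigr\|\le2s\tau_J
\]
has probability at least $\frac12(2L)^{-J}$. On this event $\|Z^\theta\|\le\delta+4s\tau_J\le2\delta$.
\end{proof}

\subsection{Convergence and error estimates}

\begin{proof}[Proof of items (i) and (ii) in Theorem~\ref{thm:dichotomy}]
In the setting of (i), $Z^\theta$ is symmetric and $h(\theta)=h_{Z^\theta}(\nabla\cL(\theta))$. Lemma~\ref{lem:sym}(i) and Lemma~\ref{lem:ball} verify the hypotheses on $h$ in Proposition~\ref{prop:descent}, which gives almost sure convergence.

Under the additional assumption, split off from $Z^\theta$ the term $(w_0/M)\zeta(\theta)$ that belongs to $X_{1,1}$. The remainder is independent of this term. It lies in any given ball around $0$ with a probability bounded below uniformly in $\theta$: apply the domination assumption to finitely many of its terms and Markov's inequality to the rest. Thus $Z^\theta$ satisfies the hypothesis of Lemma~\ref{lem:sym}(ii) uniformly in $\theta$. By \eqref{eq:sumh} there is $k<n$ for which $g=\|\nabla\cL(\Theta_k)\|$ satisfies $a:=\E[\min\{g,g^2\}]\le Cn^{r-1}$. The rate follows from $\E[g]\le a+\sqrt a$.

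For (ii), note that $\sqrt MZ^\theta$ is a series of independent centered vectors whose third absolute moments sum to at most $CM^{-1/2}$. In this paragraph $C$ is independent of $\theta$ and $M$. Let $Z'$ be centered Gaussian with the same covariance. Mollifying $N$ at scale $s$ changes it by at most $Cs$ and produces third derivatives bounded by $Cs^{-2}$. Replace the terms one at a time by Gaussian vectors with the same covariance (Lindeberg's method). With $s=M^{-1/6}$, Taylor's formula gives
\[
\sup_{a\in\cA}\bigl|\E[N(a+\sqrt MZ^\theta)]-\E[N(a+Z')]\bigr|\le C(s+s^{-2}M^{-1/2})\le CM^{-1/6}.
\]
The covariance of $Z'$ is bounded uniformly in $\theta$ and $M$, so $\P(N(Z')\le\delta)\ge c_\delta>0$ uniformly. Lemma~\ref{lem:sym}(i) yields
\[
\sqrt M\,h(\theta)\ge c_\delta\bigl(\sqrt MN(\nabla\cL(\theta))-\delta\bigr)-CM^{-1/6}.
\]
By \eqref{eq:sumh} we have $\liminf_n\E[h(\Theta^M_n)]\le0$. Hence $\sqrt M\liminf_n\E[N(\nabla\cL(\Theta^M_n))]\le\delta+Cc_\delta^{-1}M^{-1/6}$. Let $M\to\infty$ and then $\delta\to0$.
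\end{proof}

\section{A Gaussian characterization of steepest descent rules}\label{sec:char}

Proposition~\ref{prop:char} shows that a scale-invariant rule whose response is non-negative under every Gaussian noise must be a steepest descent rule. The idea is to concentrate the noise near a line through the origin. The derivative of $\Phi$ is homogeneous of degree $-1$, so its integral along this line diverges logarithmically and dominates the response. Lemma~\ref{lem:NSnot} then treats polynomial rules.

\subsection{Non-negative Gaussian response forces steepest descent}

\begin{prop}\label{prop:char}
Let $\Phi$ be a scale-invariant rule that does not agree a.e.\ with a steepest descent rule. Then there are a unit vector $H$ and a non-degenerate centered Gaussian vector $Z$ such that the smooth odd function
\begin{equation}\label{eq:response}
f(t)=\E\ip{H,\Phi(tH+Z)}
\end{equation}
satisfies $f'(0)<0$.
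\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
In dimension one every scale-invariant rule is a positive multiple of the sign, so $\dim\cA\ge2$. We assume that $f'(0)\ge0$ for all $H$ and $Z$ and derive a contradiction.

\emph{Step 1: Monotonicity.} Fix orthogonal unit vectors $H$ and $e$. For $a\in e^\perp$ let $\psi(a)=\ip{H,\Phi(e+a)}$. Let $\xi$ and $W$ be independent standard Gaussian variables in $\R$ and $e^\perp$. For $a\in e^\perp$ and $\eta>0$ let $f_{a,\eta}$ be the function \eqref{eq:response} for $Z=\xi(e+a)+\eta W$. Differentiate the density of $W$, use scale invariance, and replace $W$ by $\sgn(\xi)W$. This gives
\[
0\le f_{a,\eta}'(0)=\eta^{-1}\E\bigl[\ip{H,W}\,\psi(a+\eta W/|\xi|)\bigr].
\]
Let $\varphi\ge0$ be a smooth function with compact support in $e^\perp$, and for $s\ge0$ put
\[
k(s)=-\int\partial_H\varphi(a)\,\E[\psi(a+sW)]\,da.
\]
Moving the convolution onto $\partial_H\varphi$ shows that $k$ is continuous at $0$. For $s>0$, integration by parts gives $k(s)=s^{-1}\int\varphi(a)\E[\ip{H,W}\psi(a+sW)]\,da$. Therefore $|k(s)|\le C/s$ and
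\[
0\le\int\varphi(a)f_{a,\eta}'(0)\,da=\E\bigl[|\xi|^{-1}k(\eta/|\xi|)\bigr].
\]
Suppose that $k(0)<0$, and choose $s_0>0$ with $k\le k(0)/2$ on $[0,s_0]$. The right side is then at most
\[
\tfrac12k(0)\,\E\bigl[|\xi|^{-1}\one_{\{|\xi|\ge\eta/s_0\}}\bigr]+C\eta^{-1}\P(|\xi|<\eta/s_0).
\]
As $\eta\to0$ the first term tends to $-\infty$ and the second stays bounded, which is impossible.

Hence $k(0)\ge0$ for all $\varphi\ge0$, that is, $\partial_H\psi\ge0$ as a distribution. For each $t>0$ it follows that $\psi(a+tH)\ge\psi(a)$ for a.e.\ $a$. For $A=se+a$ with $s\neq0$ and $a\in e^\perp$ we have
\[
\ip{H,\Phi(A+tH)-\Phi(A)}=\sgn(s)\bigl[\psi(a/s+tH/s)-\psi(a/s)\bigr],
\]
and this is non-negative for a.e.\ $A$. Since $H$ and $t$ were arbitrary, Fubini's theorem shows that
\begin{equation}\label{eq:monotone}
\ip{A-B,\Phi(A)-\Phi(B)}\ge0\qquad\text{for a.e.\ }(A,B)\in\cA^2.
\end{equation}

\emph{Step 2: The norm.} Replace $B$ by $B/j$ in \eqref{eq:monotone} and let $j\to\infty$ through the integers. By scale invariance, $\ip{A,\Phi(B)}\le\ip{A,\Phi(A)}$ for a.e.\ $(A,B)$. The essential range $\mathcal K$ of $\Phi$ is compact and symmetric, so $N(A)=\max_{U\in\mathcal K}\ip{A,U}$ is a seminorm. For a.e.\ $A$ we have $\Phi(A)\in\mathcal K$ and $N(A)=\ip{A,\Phi(A)}$, hence $\Phi(A)\in\partial N(A)$. By Definition~\ref{def:rules}(i) there is $\kappa>0$ with $N(A)\ge\kappa\|A\|$ for a.e.\ $A$, and by continuity for all $A$. Thus $N$ is a norm. Redefining $\Phi(A)$ on the exceptional null set as the shortest element of $\partial N(A)$ gives a steepest descent rule. This is the desired contradiction.
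\end{proof}

\subsection{No NS polynomial gives a steepest descent rule}

For $p$ and $b$ as in Definition~\ref{def:NS} and $\epsilon\ge0$ let
\[
\Phi_\epsilon(A)=p\bigl((b\|A\|+\epsilon)^{-1}A\bigr),\qquad\Phi_0(0)=0.
\]
Then $\NS(RA)=\Phi_{\varepsilon/R}(A)$ for $R>0$. The maps $\Phi_\epsilon$ are bounded uniformly in $\epsilon$ and in the dimensions, and they are Lipschitz for $\epsilon>0$.

\begin{lemma}\label{lem:NSnot}
Let $\cA=\R^{d\times d'}$ with $\min\{d,d'\}\ge3$.
\begin{enumerate}
\item $\Phi_0$ is a scale-invariant rule that does not agree a.e.\ with a steepest descent rule.
\item For every unit vector $H$, the function $\ip{H,\NS(\cdot)}$ does not agree a.e.\ with a $C^2$-function.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:NSnot}]
If $\|A\|=1$ and $A$ has singular values $a_i$, then $\ip{A,\Phi_0(A)}=\sum_ia_ip(a_i/b)>0$. By compactness $\Phi_0$ is a scale-invariant rule. Suppose that it agrees a.e.\ with a steepest descent rule. Then $\ip{A,\Phi_0(B)}\le\ip{A,\Phi_0(A)}$ for a.e.\ $(A,B)$, and by continuity for all non-zero $A,B$. Let $A$ be diagonal with entries $a_1,a_2,a_3>0$, all other entries zero, and $\|A\|=1$. Let $B_t$ arise from $A$ by rotating $(a_1,a_2)$ through the angle $t$. Then
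\[
0=\tfrac{d}{dt}\big|_{t=0}\ip{A,\Phi_0(B_t)}=b^{-1}a_1a_2\bigl(p'(a_2/b)-p'(a_1/b)\bigr).
\]
Since $(a_1,a_2)$ ranges over an open set, $p'$ is constant. This contradicts $\deg p\ge3$.

For (ii), the function is continuous, and as $t\to0$ it satisfies
\[
\ip{H,\NS(tH)}=p'(0)\bigl(\varepsilon^{-1}t-b\varepsilon^{-2}t|t|\bigr)+O(|t|^3).
\]
No $C^2$-function has such an expansion.
\end{proof}

\section{Divergence of MUON under Gaussian noise}\label{sec:div}

We now pass from the vector field to the process. Lemma~\ref{lem:poisson} removes the memory caused by momentum, and Lemma~\ref{lem:avoid} excludes convergence to a repelling zero. Both are used again in Section~\ref{sec:reg}.

\subsection{Martingale approximation for momentum processes}

We call an SOP with a given mini-batch size \emph{conditionally Gaussian} if $\E[K(X_{1,1})^3]<\infty$ and there are a $\sigma$-algebra $\mathcal G$ and a decomposition $G_1(\theta)=A(\theta)+\Xi$ with the following properties. Each $A(\theta)$ is $\mathcal G$-measurable. Given $\mathcal G$, the vector $\Xi$ is centered Gaussian with an invertible covariance $\Sigma$, and $\E\|\Sigma^{-1}\|<\infty$.

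\begin{lemma}\label{lem:poisson}
Consider a conditionally Gaussian SOP, a bounded measurable $\Phi$, and a unit vector $H$ such that $\ip{H,\Phi(\cdot)}$ does not agree a.e.\ with a $C^2$-function. Then $F$ in \eqref{eq:stat} is bounded and Lipschitz, and there are adapted processes $Y,D,R$ with $\E[D_n|\cF_{n-1}]=0$ and
\begin{equation}\label{eq:Y}
Y_n=Y_{n-1}-\gamma_n\bigl(F(Y_{n-1})+D_n\bigr)+R_n
\end{equation}
that have the following properties.
\begin{enumerate}
\item $\|D_n\|_{L^2}\le C\ell_n$, $\|R_n\|_{L^2}\le C\gamma_n^2\ell_n$, and $Y_n-\Theta_n\to0$ almost surely.
\item Almost surely there is a sequence $(y_n)$ with $y_n-\Theta_n\to0$ and $y_n=y_{n-1}-\gamma_n(F(y_{n-1})+o(1))$.
\item Let $\rho>0$ and $E_n=\{\max_{k<n}\|\Theta_k\|\le\rho\}$. Then $\E[\|D_n\|^3|\cF_{n-1}]\le C$ on $E_n$, and
\[
\lim_{\delta\downarrow0}\sup_n\P\bigl(E_n\cap\{\E[\ip{H,D_n}^2|\cF_{n-1}]<\delta\}\bigr)=0.
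\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
The function $a\mapsto\E[\Phi(a+(1-\beta)\Xi)|\mathcal G]$ is smooth, with first and second derivatives bounded by $C\|\Sigma^{-1}\|^{1/2}$ and $C\|\Sigma^{-1}\|$. Since $A$ is $K_1$-Lipschitz, the function
\[
k(\theta,m)=\E[\Phi(\beta m+(1-\beta)G_1(\theta))]
\]
is bounded and Lipschitz, and it is $C^2$ in $m$ with bounded second derivatives. For $0\le j\le\infty$ let $m_j^\theta=(1-\alpha)\sum_{0\le i<j}\alpha^iG_{i+1}(\theta)$, and for finite $j$ let $k_j(\theta,m)=\E[k(\theta,\alpha^jm+m_j^\theta)]$. We have $F(\theta)=\E[k(\theta,m_\infty^\theta)]$. Thus $F$ and the $k_j$ are uniformly bounded and uniformly Lipschitz, and
\begin{equation}\label{eq:kj}
\|k_j(\theta,m)-F(\theta)\|\le C\alpha^j(1+\|\theta\|+\|m\|).
\end{equation}
The sum $U=\sum_{j\ge0}(k_j-F)$ is therefore continuous and grows at most linearly. Each derivative of $k_j$ in $m$ contributes a factor $\alpha^j$. So $U$ is $C^2$ in $m$ and Lipschitz in $m$, uniformly in $\theta$. Put
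\[
\Psi_n(\theta,m)=\Phi\bigl(\beta m+(1-\beta)G_n(\theta)\bigr)+U\bigl(\theta,\alpha m+(1-\alpha)G_n(\theta)\bigr).
\]
From $\E[k_j(\theta,\alpha m+(1-\alpha)G_n(\theta))]=k_{j+1}(\theta,m)$ we obtain $\E[\Psi_n(\theta,m)]=F(\theta)+U(\theta,m)$. Define
\begin{align*}
Y_n&=\Theta_n-\gamma_{n+1}U(\Theta_n,\bfm_n),\\
D_n&=\Psi_n(\Theta_{n-1},\bfm_{n-1})-F(\Theta_{n-1})-U(\Theta_{n-1},\bfm_{n-1}),\\
R_n&=\gamma_nU(\Theta_{n-1},\bfm_n)-\gamma_{n+1}U(\Theta_n,\bfm_n)+\gamma_n\bigl(F(Y_{n-1})-F(\Theta_{n-1})\bigr).
\end{align*}
Then \eqref{eq:Y} holds and $\E[D_n|\cF_{n-1}]=0$.

By \eqref{eq:apriori} we have $\|\bfm_n\|_{L^2}\le Cn$. Split the series for $U$ at $J_n$. Use boundedness or Lipschitz continuity for the first terms and \eqref{eq:kj} for the rest. This gives
\[
\|U(\Theta_n,\bfm_n)\|_{L^2}\le C\ell_n,\qquad
\|U(\Theta_n,\bfm_n)-U(\Theta_{n-1},\bfm_n)\|_{L^2}\le C\gamma_n\ell_n.
\]
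Since $\gamma_n-\gamma_{n+1}\le C\gamma_n^2$ and $\sum_n\gamma_n^2\ell_n^2<\infty$, item (i) follows. In particular $\sum_n\gamma_nD_n$ and $\sum_nR_n$ converge almost surely. Item (ii) follows with $y_n=Y_n+\sum_{j>n}(R_j-\gamma_jD_j)$.

The Lipschitz continuity of $U$ in $m$ gives $\|\Psi_1-\E[\Psi_1]\|\le C(1+\|G_1(\theta)\|+\E\|G_1(\theta)\|)$. This proves the moment bound in (iii). The conditional variance in (iii) equals $\varsigma^2(\Theta_{n-1},\bfm_{n-1})$, where $\varsigma^2(\theta,m)=\operatorname{Var}\ip{H,\Psi_1(\theta,m)}$.

The function $\varsigma^2$ is continuous, because both summands of $\Psi_1$ are $L^2$-continuous in $(\theta,m)$. For the second summand this follows from dominated convergence. For the first, condition on $\mathcal G$ and use the continuity of translations in $L^2_{\rm loc}$ together with the boundedness of $\Phi$.

The function $\varsigma^2$ is also positive. Indeed, the law of $G_1(\theta)$ is equivalent to Lebesgue measure. If $\varsigma^2(\theta,m)=0$, then $\ip{H,\Phi(\beta m+(1-\beta)g)}$ equals a constant minus $\ip{H,U(\theta,\alpha m+(1-\alpha)g)}$ for a.e.\ $g$. The latter is a $C^2$-function of $g$, which contradicts the hypothesis.

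Hence $\varsigma^2$ is bounded away from zero on compact sets. Finally, $\sup_n\E[\one_{E_n}\|\bfm_{n-1}\|]<\infty$ by \eqref{eq:apriori}, and Markov's inequality gives the last claim.
\end{proof}

\subsection{Non-convergence to repelling zeros}

\begin{lemma}\label{lem:avoid}
Let $\Omega_n\in\cF_{n-1}$, $n>n_0$, be decreasing events. Let $S,D,R$ be real adapted processes and let $a_n$ be $\cF_{n-1}$-measurable. Assume that on $\Omega_n$
\begin{gather*}
S_n=S_{n-1}+\gamma_n(a_n+D_n)+R_n,\qquad a_nS_{n-1}\ge0,\\
\E[D_n|\cF_{n-1}]=0,\qquad\E[|D_n|^3|\cF_{n-1}]\le C.
\end{gather*}
Let $\varsigma_n^2=\E[D_n^2|\cF_{n-1}]$ and $\pi(\delta)=\sup_n\P(\Omega_n\cap\{\varsigma_n^2<\delta\})$. Assume that $\E[\one_{\Omega_n}|R_n|]\le C\gamma_n^2\ell_n^2$ and $\lim_{\delta\downarrow0}\pi(\delta)=0$. Then $E=\{S_n\to0\}\cap\bigcap_n\Omega_n$ has probability zero.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
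After rescaling we may assume $\varsigma_n^2\le1$ on $\Omega_n$. Let $q_n=\sum_{k>n}\gamma_k^2$, which is of order $n^{1-2r}$. Fix $\eta\in(0,1)$ and $j>n_0$. Put $t_n=q_n+\eta q_j$ for $n\ge j$ and $c_n=\gamma_n^2\varsigma_n^2/(2t_{n-1})$ for $n>j$. The function $\varphi(s,t)=\exp(-s^2/(2t))$ satisfies
\[
\tfrac12\varsigma^2\partial_s^2\varphi-\partial_t\varphi\le-\frac{\varsigma^2}{2t}\varphi\qquad\text{for }0\le\varsigma^2\le1.
\]
It also satisfies $|\partial_s\varphi|\le Ct^{-1/2}$, $|\partial_s^3\varphi|\le Ct^{-3/2}$, and $|\partial_t^2\varphi|+|\partial_t\partial_s^2\varphi|\le Ct^{-2}$. Expand $\varphi$ around $(S_{n-1}+\gamma_na_n,t_{n-1})$, and note that $|S_{n-1}+\gamma_na_n|\ge|S_{n-1}|$ on $\Omega_n$. On this event we obtain
\[
\E[\varphi(S_n,t_n)|\cF_{n-1}]\le e^{-c_n}\varphi(S_{n-1},t_{n-1})
+C_\eta\bigl(\gamma_n^3q_j^{-3/2}+\gamma_n^4q_j^{-2}+q_j^{-1/2}\E[|R_n|\,|\cF_{n-1}]\bigr),
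\]
where $C_\eta$ is independent of $j$. The expectations of the error terms on $\Omega_n$, summed over $n>j$, are at most $C_\eta(j^{-1/2}+j^{1/2-r}\ell_j^2)$. This tends to zero as $j\to\infty$.

The sums $A_n=\sum_{k=j+1}^nc_k$ are predictable and at most $1/(2\eta)$ on $\Omega_n$. Multiply the last display by $\one_{\Omega_n}e^{A_n}$ and iterate. This gives $\sup_n\E[\one_{\Omega_n}e^{A_n}\varphi(S_n,t_n)]\le1+o(1)$ as $j\to\infty$. On $E$ we have $\varphi(S_n,t_n)\to1$, so Fatou's lemma yields
\begin{equation}\label{eq:fatou}
\E[\one_Ee^{A_\infty}]\le1+o(1).
\end{equation}

The Riemann sums $L_j=\sum_{n>j}\gamma_n^2/t_{n-1}$ converge to $\int_\eta^{1+\eta}t^{-1}dt=\ln(1+1/\eta)$. Consider the part of $L_j$ that comes from indices $n$ for which $\Omega_n\cap\{\varsigma_n^2<\delta\}$ occurs. By Markov's inequality it exceeds $L_j/2$ with probability at most $2\pi(\delta)$. Outside this event we have $A_\infty\ge\delta L_j/4$ on $E$. Letting $j\to\infty$ in \eqref{eq:fatou} gives
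\[
\P(E)\le2\pi(\delta)+(1+1/\eta)^{-\delta/4}.
\]
Let $\eta\to0$ and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $t_*\in(0,\infty]$, and let $g\colon\R\to\R$ be bounded and continuous with $tg(t)<0$ for $0<|t|<t_*$. If $t_n=t_{n-1}-\gamma_n(g(t_{n-1})+o(1))$, then $t_n\to0$ or $\liminf_n|t_n|\ge t_*$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Suppose that $|t_n|\ge\delta$ infinitely often, where $0<\delta<t_*$, and let $t'\in(\delta,t_*)$. There is $c>0$ such that, for large $n$, the condition $|t_{n-1}|\in[\delta,t']$ implies $|t_n|\ge|t_{n-1}|+c\gamma_n$. As $\sum_n\gamma_n=\infty$, we have $|t_n|>t'$ for arbitrarily large $n$. The increments tend to zero and $|t_n|$ increases while it is in $[\delta,t']$. Hence $\liminf_n|t_n|\ge t'$.
\end{proof}

\subsection{Divergence for convex SOPs}

\begin{prop}\label{prop:ascent}
Consider the SOP \eqref{eq:logcosh} with non-degenerate centered Gaussian data. Let $\Phi$ be bounded and measurable, and assume that $\ip{H,\Phi(\cdot)}$ does not agree a.e.\ with a $C^2$-function. If $g(t)=\ip{H,F(tH)}$ satisfies $tg(t)<0$ for $0<|t|<t_*$, then $\liminf_n|\ip{H,\Theta_n}|\ge t_*$ almost surely.
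\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:ascent}]
The gradients depend on $\theta$ only through $\ip{H,\theta}$. We may thus replace $\Phi$ and $\Theta_0$ by their projections onto $\R H$ without changing $\ip{H,\Theta_n}$. The SOP is conditionally Gaussian with trivial $\mathcal G$. By Lemma~\ref{lem:poisson}(ii) and Lemma~\ref{lem:scalar} it suffices to show $\P(\Theta_n\to0)=0$.

Fix $n_0$, and let $S_n=\ip{H,Y_n}$, $a_n=-g(S_{n-1})$, and
\[
\Omega_n=\bigl\{\max\{|S_k|,\|\Theta_k\|\}<\min\{1,t_*\}\text{ for all }n_0\le k<n\bigr\}.
\]
The first $n_0$ iterates are bounded deterministically, so $\Omega_n\subseteq E_n$ for a suitable $\rho$ in Lemma~\ref{lem:poisson}(iii). Hence Lemma~\ref{lem:avoid} applies to the $H$-component of \eqref{eq:Y}. Up to a null set, $\{\Theta_n\to0\}$ is contained in the union over $n_0$ of the events $E$ of that lemma.
\end{proof}

\begin{proof}[Proof of item (iii) in Theorem~\ref{thm:dichotomy}]
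Take $H$, $Z$, and $f$ from Proposition~\ref{prop:char}, and choose $\lambda>0$ with $f'<0$ on $[-\lambda,\lambda]$. Let the data have the law of $(\bar M/\sum_kw_k^2)^{1/2}Z$. With $R=(\bar M/M)^{1/2}$, the vector $V^{tH}$ has the law of $\lambda\tanh(t)H+RZ$. Scale invariance gives
\[
g(t)=f\bigl(R^{-1}\lambda\tanh t\bigr).
\]
Thus $tg(t)<0$ whenever $0<|\tanh t|<R$.

If $\ip{H,\Phi(\cdot)}$ agreed a.e.\ with a continuous function, that function would be invariant under dilations and hence constant. This is impossible because $f'(0)\ne0$. Proposition~\ref{prop:ascent} therefore applies, with $t_*=\infty$ if $M\le\bar M$ and with $\tanh t_*=R$ otherwise. The claims follow from $\cL(\theta)=\lambda\ln\cosh\ip{H,\theta}$ and $\|\nabla\cL(\theta)\|=\lambda|\tanh\ip{H,\theta}|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NS}]
By Lemma~\ref{lem:NSnot}(i) we can choose $H,Z,f,\lambda$ for $\Phi_0$ as in the previous proof. For $R>0$ let $f_R(t)=\E\ip{H,\Phi_{\varepsilon/R}(tH+Z)}$. Differentiate the Gaussian density and apply dominated convergence. This shows $f_R'\to f'$ uniformly on $[-\lambda,\lambda]$ as $R\to\infty$. Since $f_R$ is odd, there is $R_0$ such that $sf_R(s)<0$ for all $R\ge R_0$ and $0<|s|\le\lambda$.

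Use \eqref{eq:logcosh} with $R_0\lambda$ in place of $\lambda$ and with data distributed as $R_0(\bar M/\sum_kw_k^2)^{1/2}Z$. For $M\le\bar M$ and $R=R_0(\bar M/M)^{1/2}$ we get $g(t)=f_R(R^{-1}R_0\lambda\tanh t)$. Hence $tg(t)<0$ for all $t\ne0$. By Lemma~\ref{lem:NSnot}(ii), Proposition~\ref{prop:ascent} applies with $t_*=\infty$.
\end{proof}

\section{MUON applied to Gaussian linear regression}\label{sec:reg}

We work in the setting of Theorem~\ref{thm:reg} and put $H=e_1e_1^\top$. The two spikes produce two isolated singular values in the momentum noise. The response in the direction $H$ is a divided difference of $xp(x)$ between them, and Lemma~\ref{lem:numerics} shows that it is negative. Lemmas~\ref{lem:larged} and~\ref{lem:largeM} transfer this to the vector field and show that all other directions are attracting.

\subsection{Negative response of the original NS polynomial and of Polar Express}

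For $a\in\R$ let
\[
\mu(a)=b\,(1+u^2+v^2+a^2)^{1/2},\qquad
T(a)=\frac1{\mu(a)}\begin{pmatrix}a&u\\v&0\end{pmatrix},\qquad
\chi(a)=p(T(a))_{11}.
\]

\begin{lemma}\label{lem:numerics}
If $\xi$ is standard normal, then $\E[\xi\chi(uv\xi)]<0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:numerics}]
The singular values $1>y_1>y_2>0$ of $T=T(a)$ satisfy
\begin{equation}\label{eq:sv}
y_1\pm y_2=\mu(a)^{-1}\bigl(a^2+(u\pm v)^2\bigr)^{1/2}.
\end{equation}
Choose $c_0,c_1$ with $p(y_i)=c_0y_i+c_1y_i^3$ for $i=1,2$. Then $p(T)=c_0T+c_1TT^\top T$. Direct multiplication gives $(TT^\top T)_{11}=T_{11}(y_1^2+y_2^2)$. Therefore
\begin{equation}\label{eq:divided}
\chi(a)=\frac a{\mu(a)}\cdot\frac{y_1p(y_1)-y_2p(y_2)}{y_1^2-y_2^2}.
\end{equation}

Let $|a|\le6uv$. The first row of the following table encloses $y_1$ and $y_2$, by \eqref{eq:sv}. Row $i$ encloses the image of the preceding row under $p_i$. No $p_i$ has a critical point in the intervals to which it is applied, so each entry is verified by evaluating a quintic at two endpoints.
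\begin{center}\small
\begin{tabular}{c|cc|cc}
&\multicolumn{2}{c|}{original NS map}&\multicolumn{2}{c}{Polar Express map}\\
$i$&$y_1$&$y_2$&$y_1$&$y_2$\\\hline
0&$[0.00799,0.00802]$&$[0.00598,0.00600]$&$[0.01411,0.01427]$&$[0.01203,0.01216]$\\
1&$[0.0275,0.0277]$&$[0.0205,0.0207]$&$[0.1150,0.1164]$&$[0.0980,0.0992]$\\
2&$[0.0946,0.0954]$&$[0.0705,0.0713]$&$[0.460,0.467]$&$[0.393,0.399]$\\
3&$[0.3218,0.3245]$&$[0.241,0.244]$&$[1.530,1.547]$&$[1.365,1.382]$\\
4&$[0.956,0.962]$&$[0.764,0.773]$&$[0.430,0.441]$&$[0.631,0.664]$\\
5&$[0.736,0.744]$&$[1.017,1.032]$&$[0.879,0.896]$&$[1.093,1.113]$
\end{tabular}
\end{center}
In the two cases, the last quotient in \eqref{eq:divided} is thus at most
\[
\frac{0.00802\cdot0.744-0.00598\cdot1.017}{0.00802^2-0.00598^2}<-4
\qquad\text{and}\qquad
\frac{0.01427\cdot0.896-0.01203\cdot1.093}{0.01427^2-0.01203^2}<-6.
\]
As $\mu(a)\le1.03$, it follows that $\xi\chi(uv\xi)\le-3uv\xi^2$ for $|\xi|\le6$.

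For $|\xi|>6$ we use $|\chi|\le\max_{[0,1]}p\le21$. To see the last bound, evaluate each quintic at its local maximum and at the right endpoint. The original quintic maps $[0,1.25]$ into itself. The five Polar Express quintics map $[0,1]$ successively into $[0,2]$, $[0,2]$, $[0,2]$, $[0,2.5]$, and $[0,21]$.

Finally, $uv\ge4.8\cdot10^{-5}$, $\E[\xi^2\one_{\{|\xi|\le6\}}]>0.9$, and $\E[|\xi|\one_{\{|\xi|>6\}}]=(2/\pi)^{1/2}e^{-18}<2\cdot10^{-8}$. Hence $\E[\xi\chi(uv\xi)]<-10^{-4}$.
\end{proof}

\subsection{The MUON vector field for large dimensions and mini-batches}

Let $x_{k,m}$ denote the inputs, and put
\[
\bS_k=\frac1M\sum_{m=1}^Mx_{k,m}x_{k,m}^\top,\quad
\bS=\sum_{k\ge0}w_k\bS_{k+1},\quad
\bQ=\frac{\sum_{k\ge0}w_k^2\bS_{k+1}}{\sum_{k\ge0}w_k^2},\quad
\nu=\sigma\Bigl(\frac1M\sum_{k\ge0}w_k^2\Bigr)^{1/2}.
\]
The gradient of the loss is $(\theta-\vartheta)xx^\top-\sigma\Gamma\omega'x^\top$. Conditioning on the inputs shows that
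\begin{equation}\label{eq:lawV}
V^{\vartheta+\nu z}\text{ has the law of }\nu\,(z\bS+\Gamma W\bQ^{1/2}),
\end{equation}
where $W$ is a standard Gaussian $d\times d$ matrix independent of the inputs.

For fixed $d$, both $\bS$ and $\bQ$ converge to $\Lambda^2$ in every $L^q$, $q<\infty$, as $M\to\infty$. For $M\ge d+2$, the mean of the inverse Wishart distribution is $\E[\bS_1^{-1}]=\frac M{M-d-1}\Lambda^{-2}$. So the SOP is conditionally Gaussian given the inputs. Since $\bQ\succeq w_0^2\bS_1$, we also get
\begin{equation}\label{eq:inverse}
\sup_{M\ge d+2}\E\|\bQ^{-1/2}\|^2<\infty.
\end{equation}

Let $\epsilon=\varepsilon/\nu$. The rescaled vector field $\hat F(z)=F(\vartheta+\nu z)$ of the $\NS$-process and its Gaussian limit are
\[
\hat F(z)=\E[\Phi_\epsilon(z\bS+\Gamma W\bQ^{1/2})],\qquad
F_*(z)=\E[\Phi_0(z\Lambda^2+\Gamma W\Lambda)].
\]
Both are odd. For $M\ge d+2$, differentiating the density of $W$ gives
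\begin{equation}\label{eq:derivative}
\hat F'(z)s=\E\bigl[\Phi_\epsilon(z\bS+\Gamma W\bQ^{1/2})\,\ip{W,\Gamma^{-1}s\,\bS\bQ^{-1/2}}\bigr].
\end{equation}
The field $F_*$ is smooth and satisfies the same formula with $\epsilon=0$ and $\bS=\bQ=\Lambda^2$.

Both fields commute with the maps $z\mapsto P_1zP_2^\top$, where $P_1,P_2$ are signed permutation matrices that fix $e_1$. Under the sign changes among these maps, the matrix units $e_ie_j^\top$ transform by pairwise different characters. Consequently both fields have the following property.
\begin{itemize}
\item[(S)] The value at $tH$ lies in $\R H$. The derivative at $tH$ is diagonal in the basis of matrix units. Its diagonal entries are constant on each of the blocks $\{i=1<j\}$, $\{j=1<i\}$, and $\{i,j>1\}$.
\end{itemize}

\begin{lemma}\label{lem:larged}
There is $\bar t>0$ such that, for all sufficiently large $d$,
\[
\ip{H,F_*'(0)H}<0,\qquad\ip{H,F_*(\bar tH)}>0,\qquad\ip{s,F_*'(tH)s}>0
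\]
for all $|t|\le\bar t$ and all non-zero $s\perp H$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:larged}]
Let $\xi=W_{11}$. The function $\chi$ is bounded and $\chi(a)\to p(1/b)>0$ as $a\to\infty$. We can therefore fix $\bar t>0$ with $\E[\chi(\bar tv^2+uv\xi)]>0$.

Let $d\to\infty$, let $t_d\to t$ in $[-\bar t,\bar t]$, and put $a=tv^2+uv\xi$. Decompose $B=t_dH\Lambda^2+\Gamma W\Lambda$ according to the corner and the three blocks in (S):
\[
B=B_{11}H+B_{\rm row}+B_{\rm col}+B_{\rm bulk}.
\]
In probability we have $B_{11}\to a$, $\|B_{\rm row}\|\to u$, $\|B_{\rm col}\|\to v$, and $\|B_{\rm bulk}\|\to1$. Hence $b\|B\|\to\mu(a)$. The operator norm of $B_{\rm bulk}$ tends to zero in probability, because $\E\|B_{\rm bulk}B_{\rm bulk}^\top\|^2=(2d-1)/(d-1)^2$.

Write $B/(b\|B\|)=A_0+A_1$, where $A_1$ is the bulk part, and expand $p(A_0+A_1)$. Each product of at least three factors that contains $A_1$ or $A_1^\top$ has Frobenius norm at most $C\|A_1\|_{\rm op}$, with $C$ independent of $d$. Therefore
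\[
\|\Phi_0(B)-p(A_0)-p'(0)A_1\|\to0\qquad\text{in probability.}
\]
Complete $e_1$ by the normalized column of $B_{\rm col}$ on the left and by the normalized row of $B_{\rm row}$ on the right. In these orthonormal pairs, $A_0$ is a $2\times2$ matrix that converges to $T(a)$. It follows that, in probability,
\begin{align*}
\ip{H,\Phi_0(B)}&\to\chi(a),&\ip{B_{\rm row},\Phi_0(B)}&\to u\,p(T(a))_{12},\\
\ip{B_{\rm bulk},\Phi_0(B)}&\to p'(0)/\mu(a),&\ip{B_{\rm col},\Phi_0(B)}&\to v\,p(T(a))_{21}.
\end{align*}
These variables and $\xi\ip{H,\Phi_0(B)}$ are bounded in $L^2$, so their expectations converge too.

For $t_d=0$, formula \eqref{eq:derivative} gives $\ip{H,F_*'(0)H}\to(v/u)\E[\xi\chi(uv\xi)]$, which is negative by Lemma~\ref{lem:numerics}. The choice $t_d=\bar t$ gives the second inequality.

For $(i,j)\ne(1,1)$, formula \eqref{eq:derivative} shows that the corresponding diagonal entry of $F_*'(t_dH)$ is $\Gamma_{ii}^{-2}\E[B_{ij}\Phi_0(B)_{ij}]$. By (S), its sign is that of $\E\ip{B_{\rm row},\Phi_0(B)}$, $\E\ip{B_{\rm col},\Phi_0(B)}$, or $\E\ip{B_{\rm bulk},\Phi_0(B)}$, according to the block. The limit for the bulk is positive. With $T=T(a)$ the other two limits are the expectations of
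\[
u\,p(T)_{12}=\mu(a)\,(T^\top p(T))_{22}\qquad\text{and}\qquad v\,p(T)_{21}=\mu(a)\,(p(T)T^\top)_{22}.
\]
Both are positive, because $T$ is invertible and so $T^\top p(T)$ and $p(T)T^\top$ are positive definite. Since $t_d\to t$ was arbitrary, compactness of $[-\bar t,\bar t]$ gives the third inequality for all large $d$.
\end{proof}

\begin{lemma}\label{lem:largeM}
Fix $\bar t$ and $d$ as in Lemma~\ref{lem:larged}. There are $\rho\in(0,\bar t)$, $\kappa,\epsilon_0>0$, and $M_0\ge d+2$ such that the following holds for $M\ge M_0$ and $0<\epsilon\le\epsilon_0$. The function $g(t)=\ip{H,\hat F(tH)}$ satisfies $tg(t)<0$ for $0<|t|\le\rho$. For $|t|\le\bar t$ and $s\perp H$ with $\|s\|\le\rho$,
\begin{gather}
\ip{s,\hat F(tH+s)}\ge\kappa\|s\|^2,\qquad\pm\ip{H,\hat F(\pm\bar tH+s)}\ge\kappa,\label{eq:inward}\\
|\ip{H,\hat F(tH+s)}-g(t)|\le C\|s\|^2.\label{eq:quadratic}
\end{gather}
Only $C$ may depend on $M$ and $\epsilon$.
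\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:largeM}]
By \eqref{eq:inverse} and H\"older's inequality, the integrands in \eqref{eq:derivative} are bounded in $L^{3/2}$, uniformly in $M\ge d+2$, $\epsilon$, and $z$. If $M\to\infty$, $\epsilon\to0$, and $z$ converges, then they converge in probability to the corresponding integrand for $F_*$. The same holds for the bounded integrand defining $\hat F$. Hence $\hat F\to F_*$ and $\hat F'\to F_*'$ locally uniformly.

The inequalities in Lemma~\ref{lem:larged} are strict. For suitable $\rho,\kappa,\epsilon_0,M_0$ they therefore give $g'<0$ on $[-\rho,\rho]$, the second part of \eqref{eq:inward}, and $\ip{s',\hat F'(tH+s)s'}\ge\kappa\|s'\|^2$ for all $s'\perp H$. We have $g(0)=0$, and $\ip{s,\hat F(tH)}=0$ by (S). Integration along segments yields the sign of $g$ and the first part of \eqref{eq:inward}.

Finally, $\Phi_\epsilon$ is Lipschitz and $\E[\|\bS\|^2\|\bQ^{-1/2}\|]<\infty$, so $\hat F'$ is Lipschitz by \eqref{eq:derivative}. By (S) we have $\ip{H,\hat F'(tH)s}=0$. Taylor's formula gives \eqref{eq:quadratic}.
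\end{proof}

\subsection{Non-convergence of MUON and convergence of idealized MUON}

\begin{proof}[Proof of item (ii) in Theorem~\ref{thm:reg}]
Take the constants of Lemma~\ref{lem:largeM} and let $c=\min\{\rho,\epsilon_0\}(\sum_kw_k^2)^{1/2}$. Then $\varepsilon\le c\sigma M^{-1/2}$ implies $\epsilon\le\epsilon_0$. It suffices to prove that $z_n=(\Theta_n-\vartheta)/\nu$ satisfies $\liminf_n\|z_n\|\ge\rho$ almost surely. Lemma~\ref{lem:poisson} applies by Lemma~\ref{lem:NSnot}(ii). We use its conclusions in the coordinate $z$. This replaces $F$ by $\hat F$ and $\gamma_1$ by $\gamma_1/\nu$, and we keep the notation.

\emph{Step 1: If $\liminf_n\|z_n\|<\rho$, then $z_n\to0$.} Write the sequence from Lemma~\ref{lem:poisson}(ii) as $y_n=t_nH+s_n$ with $s_n\perp H$. On the event in question it visits
\[
\mathcal B=\{tH+s\colon|t|\le\bar t,\ s\perp H,\ \|s\|\le\rho\}
\]
infinitely often. If $y_{n-1}\in\mathcal B$, then \eqref{eq:inward} gives
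\begin{equation}\label{eq:contract}
\|s_n\|^2\le(1-2\kappa\gamma_n)\|s_{n-1}\|^2+o(\gamma_n).
\end{equation}
For large $n$ the right side is at most $\rho^2$. By the second part of \eqref{eq:inward} and continuity, $|t_n|<|t_{n-1}|$ if $n$ is large and $|t_{n-1}|$ is close to $\bar t$. The increments tend to zero, so $y_{n-1}\in\mathcal B$ implies $y_n\in\mathcal B$ for all large $n$. Thus $y_n$ eventually stays in $\mathcal B$, and \eqref{eq:contract} gives $s_n\to0$.

Consequently $t_n=t_{n-1}-\gamma_n(g(t_{n-1})+o(1))$. Since $\liminf_n|t_n|<\rho$, Lemma~\ref{lem:scalar} gives $t_n\to0$.

\emph{Step 2: $\P(z_n\to0)=0$.} Write $Y_n=S_nH+Y_n^\perp$ with $Y_n^\perp\perp H$. Fix $n_0$ and let
\[
\Omega_n=\bigl\{\max\{\|Y_k\|,\|z_k\|\}<\rho\text{ for all }n_0\le k<n\bigr\},\qquad
e_n=\E[\one_{\Omega_{n+1}}\|Y_n^\perp\|^2]\le\rho^2.
\]
From \eqref{eq:Y}, \eqref{eq:inward}, and Lemma~\ref{lem:poisson}(i) we get $e_n\le(1-2\kappa\gamma_n)e_{n-1}+C\gamma_n^2\ell_n^2$. As $r<1$, we have $\gamma_{n-1}/\gamma_n=1+o(\gamma_n)$, and induction gives $e_n\le C\gamma_n\ell_n^2$. By \eqref{eq:quadratic}, on $\Omega_n$
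\[
S_n=S_{n-1}-\gamma_n\bigl(g(S_{n-1})+\ip{H,D_n}\bigr)+R_n',\qquad
|R_n'|\le\|R_n\|+C\gamma_n\|Y_{n-1}^\perp\|^2.
\]
Hence $\E[\one_{\Omega_n}|R_n'|]\le C\gamma_n^2\ell_n^2$. Also $-g(S_{n-1})S_{n-1}\ge0$ on $\Omega_n$. Lemma~\ref{lem:poisson}(iii) supplies the remaining hypotheses of Lemma~\ref{lem:avoid}. A union over $n_0$ finishes the argument.
\end{proof}

\begin{proof}[Proof of item (i) in Theorem~\ref{thm:reg}]
Let $N$ be the nuclear norm. For a positive definite matrix $Q$ let
\[
h_Q(g)=\E\bigl[N(g+\Gamma WQ^{1/2})-N(\Gamma WQ^{1/2})\bigr].
\]
This is non-negative by Lemma~\ref{lem:sym}(i). Since $\nabla\cL(\vartheta+\nu z)=\nu z\Lambda^2$, formula \eqref{eq:lawV} shows that the function $h$ in Proposition~\ref{prop:descent} satisfies
\begin{equation}\label{eq:hreg}
\nu^{-1}h(\vartheta+\nu z)=\E[h_{\bQ}(z\bS)]-\E[h_{\bQ}(z(\bS-\Lambda^2))].
\end{equation}
For large $M$, both $\bS$ and $\bQ$ lie between $\frac12\Lambda^2$ and $2\Lambda^2$ with probability at least $\frac12$. By Lemma~\ref{lem:sym}(ii), the first expectation in \eqref{eq:hreg} is thus at least $c'\min\{\|z\|,\|z\|^2\}$, with $c'>0$ independent of $M$.

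The function $h_Q$ is smooth and even, vanishes at $0$, and has a gradient bounded uniformly in $Q$. Differentiating $N$ once and the Gaussian density once bounds its Hessian by $C\|Q^{-1/2}\|$. Hence $h_Q(g)\le C\min\{\|g\|,\|Q^{-1/2}\|\|g\|^2\}$. By \eqref{eq:inverse} and the Cauchy-Schwarz inequality, the second expectation in \eqref{eq:hreg} is at most
\[
C\min\bigl\{\|z\|\,\E\|\bS-\Lambda^2\|,\ \|z\|^2(\E\|\bS-\Lambda^2\|^4)^{1/2}\bigr\},
\]
with $C$ independent of $M$. Both moments tend to zero as $M\to\infty$. After enlarging $M_0$ we obtain $h(\vartheta+\nu z)\ge\frac12c'\nu\min\{\|z\|,\|z\|^2\}$ for all $z$ and all $M\ge M_0$. Proposition~\ref{prop:descent} now gives $(\Theta_n-\vartheta)\Lambda^2\to0$ almost surely.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{PE} N.~Amsel, D.~Persson, C.~Musco, and R.~M.~Gower. The Polar Express: Optimal matrix sign methods and their application to the Muon algorithm. arXiv:2505.16932, 2025.
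\bibitem{Arm} A.~Armacki, D.~Bajovi\'c, D.~Jakoveti\'c, and S.~Kar. Sharp high-probability rates for nonlinear SGD under heavy-tailed noise via symmetrization. arXiv:2507.09093, 2025.
\bibitem{BMP} A.~Benveniste, M.~M\'etivier, and P.~Priouret. \emph{Adaptive Algorithms and Stochastic Approximations}. Springer, 1990.
\bibitem{Beretti} T.~Beretti, S.~Dereich, T.~Do, and A.~Jentzen. Optimal higher order convergence rates for the MUON optimizer. arXiv:2611.15825, 2026.
\bibitem{BN} J.~Bernstein and L.~Newhouse. Old optimizer, new norm: An anthology. arXiv:2409.20325, 2024.
\bibitem{BD} O.~Brandi\`ere and M.~Duflo. Les algorithmes stochastiques contournent-ils les pi\`eges? \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 32 (1996), 395--427.
\bibitem{LionK} L.~Chen, B.~Liu, K.~Liang, and Q.~Liu. Lion secretly solves constrained optimization: As Lyapunov predicts. ICLR, 2024.
\bibitem{AdamSym} S.~Dereich, T.~Do, A.~Jentzen, and P.~von Wurstemberger. Adam symmetry theorem: characterization of the convergence of the stochastic Adam optimizer. Preprint, 2025.
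\bibitem{DJ} S.~Dereich and A.~Jentzen. Convergence rates for the Adam optimizer. arXiv:2407.21078, 2024.
\bibitem{DDJ} T.~Do, S.~Dereich, and A.~Jentzen. On MUON optimization: From non-convergence to an error analysis with Polar Express and the Newton-Schulz polynomial from implementations. arXiv:2608.04607, 2026.
\bibitem{HM} S.~Heilman and S.~Mohanty. On the convergence of Adam, revisited. arXiv:2607.03519, 2026.
\bibitem{HPJ} K.~Huang, S.~Pu, and K.~H.~Johansson. Muon attains $\mathcal O(\varepsilon^{-3})$ iteration complexity under shuffling. arXiv:2611.18124, 2026.
\bibitem{Jak} D.~Jakoveti\'c, D.~Bajovi\'c, A.~K.~Sahu, S.~Kar, N.~Milo\v sevi\'c, and D.~Stamenkovi\'c. Nonlinear gradient mappings and stochastic optimization: A general framework with applications to heavy-tail noise. arXiv:2204.02593, 2022.
\bibitem{Jordan} K.~Jordan et al. Muon: An optimizer for hidden layers in neural networks. \url{https://kellerjordan.github.io/posts/muon/}, 2024.
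\bibitem{LiTs} M.~Li and T.~Tsuchiya. Muon with finite Newton-Schulz: The smoothing benefit in nonsmooth nonconvex optimization. arXiv:2608.26288, 2026.
\bibitem{LiTan} P.~Li and V.~Y.~F.~Tan. Last-iterate stationarity of Muon with finitely many Newton-Schulz iterations. arXiv:2610.34158, 2026.
\bibitem{Parsh} T.~Parshakova, A.~Khaled, M.~Crawshaw, G.~Garrigos, and R.~M.~Gower. Muon does not converge on convex Lipschitz functions. arXiv:2605.08980, 2026.
\bibitem{Pem} R.~Pemantle. Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.} 18 (1990), 698--712.
\bibitem{Peng} H.~Peng, H.~Wang, and Y.~Yu. Convergence of practical Muon with finite Newton-Schulz iterations and Nesterov momentum. arXiv:2609.39595, 2026.
\bibitem{Pethick} T.~Pethick et al. Training deep learning models with norm-constrained LMOs. ICML, 2025.
\bibitem{PT} B.~T.~Polyak and Ya.~Z.~Tsypkin. Adaptive estimation algorithms: convergence, optimality, stability. \emph{Autom. Remote Control} 40 (1979).
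\bibitem{SK} M.~Smirnova and A.~Kravatskiy. Sign compression for Muon: SignMuon, MuonSign, and the limits of error feedback. arXiv:2607.29674, 2026.
\bibitem{Wang} H.~Wang, Y.~Wu, M.~Liwang, X.~Yi, and Y.~Hong. Convergence of practical Muon. arXiv:2609.33152, 2026.
\bibitem{Xie} X.~Xie. Muon under gradient noise and the limits of orthogonalization near optima. arXiv:2609.32861, 2026.
\end{thebibliography}

\end{document}
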